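\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Ht}{\mathrm h}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{On $x^2-D=p^n$ and other equations\\ of Ramanujan--Nagell type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the solutions $(x,n)$ of $x^2-D=p^n$, where $p$ is an odd prime and $D$ is a positive non-square integer prime to $p$. Le conjectured that there are at most two, unless $(D,p)$ lies in one of two families found by Beukers. We prove this (Theorem 1.1) for every $p$ as soon as $\log D>c\,p(\log p)^6$, with an effective absolute constant $c$. The finitely many smaller $D$ attached to each $p$ are left open. Le's companion conjecture on $x^2-D=4p^n$ is proved for every $p$ and all large $D$ (Theorem 2.5). For a composite base $k$, the known bounds in terms of the number $\omega(k)$ of its prime factors are exponential; we replace them by $O(\omega(k)^{1/2+\epsilon})$ (Theorem 1.2). The proofs use linear forms in logarithms, Ridout's theorem and Pad\'e approximation.
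\end{abstract}

\section{Introduction}
The generalized Ramanujan--Nagell equation
\begin{equation}\label{main}
x^2-D=p^n,\qquad x,n\ \text{positive integers},
\end{equation}
in which $p$ is an odd prime not dividing $D$, is well understood for $D<0$. Ap\'ery \cite{Ap} showed that it then has at most two solutions, and Bugeaud and Shorey \cite{BS} determined when it has two. For $D>0$ the units of a real quadratic field intervene, and less is known. A square $D$ gives at most one solution, so let $D$ be a positive non-square. Beukers \cite{Be2} proved that there are at most four solutions. Le lowered this to three for large $\max\{D,p\}$ (see \cite[\S2.2]{LS}), and Bauer and Bennett \cite{BB} did so for all $D$ and $p$.

Three solutions do occur. Beukers found them, at $n=1,r,2r+1$, for the pairs
\begin{align*}
p&=3, & D&=\Bigl(\frac{3^r+1}{4}\Bigr)^2-3^r && (r\ge3\text{ odd}),\\
p&=4s^2+1, & D&=\Bigl(\frac{p^r-1}{4s}\Bigr)^2-p^r && (r\ge2),
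\end{align*}
which are called \emph{exceptional}. No other example is known, and Le proposed the following; see \cite[Conjecture 2.3]{LS}.

\begin{conjecture}
If $(D,p)$ is not exceptional, then \eqref{main} has at most two solutions.
\end{conjecture}

The closest result known to us is due to Zhao and Wang \cite{ZW}. They prove the conjecture for $D>C(p)$ under two hypotheses: the equation $X^2-DY^2=-1$ is solvable, and the least solution of $X^2-pY^2=1$ has $p\nmid Y$. The first of these confines $D$ to a set of density zero. Our first main result removes both.

\begin{theorem}\label{thLe}
There is an effectively computable absolute constant $c$ with the following property. Let $p$ be an odd prime and let $D$ be a positive non-square integer prime to $p$ such that
\[
\log D>c\,p(\log p)^6 .
\]
If $(D,p)$ is not exceptional, then \eqref{main} has at most two solutions.
\end{theorem}

\noindent\emph{Remark}. Since \eqref{main} is effectively solvable for given $D$ and $p$, the theorem reduces the conjecture, for each prime $p$, to a finite computation. It does not prove the conjecture in full: we cannot exclude counterexamples in which $D$ lies below the stated bound.

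\medskip
Le made a parallel conjecture on $x^2-D=4p^n$ with $D$ odd \cite[Conjecture 2.4]{LS}. Theorem \ref{th4p} establishes it for every $p$ and all sufficiently large $D$, though ineffectively.

We also consider arbitrary bases, in the form
\begin{equation}\label{gen}
x^2-D=Ak^n,\qquad x,n\ \text{positive integers},
\end{equation}
where $A\ge1$, $k\ge2$, and $D\neq0$ is prime to $Ak$ and of either sign. Stiller's equation $x^2+119=15\cdot2^n$ has six solutions, and Ulas \cite{Ul} constructed further examples with many solutions. No absolute bound is known. Write $\omega(\cdot)$ for the number of distinct prime factors, and take $A=1$ and $k$ odd. For $D<0$ there are at most $2^{\omega(k)-1}$ solutions, with explicit exceptions \cite{BS}. For $D>0$, the survey \cite[\S2.2]{LS} records the bounds $3\cdot2^{\omega(k)-1}+1$ (Chen and Le, for large $\max\{D,k\}$), $2^{\omega(D)+1}+1$ (Le) and $6\log(3.2D)/\log k+8$ (He and Togb\'e). Our second main result improves the order of magnitude of each of them.

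\begin{theorem}\label{thgen}
Let $N$ be the number of solutions of \eqref{gen}, and put $s=2+\min\{\omega(Ak),\omega(D)\}$. Then, with absolute implied constants,
\begin{enumerate}
\item[(i)] $N\ll s^{1/2}(\log s)^{3/2}$;
\item[(ii)] $N\ll 1+(\log|D|/\log k)^{1/2}$;
\item[(iii)] $N\ll1$, provided that $|D|$ exceeds a bound depending only on the set of primes dividing $Ak$.
\end{enumerate}
\end{theorem}

Theorem \ref{thLe} rests on Proposition \ref{structure}, which expresses a third solution multiplicatively in terms of the first two. This forces a power of $4D$ to be close to a power of $p$. It also produces a unit of $\Q(\sqrt p)$ whose size is governed by $D$. Eliminating $D$ leaves a small linear form in logarithms of numbers that depend on $p$ alone, which we estimate in Section \ref{secLe}. Multiplicative relations between solutions, and the Pell equations arising from them, go back to Beukers \cite{Be1,Be2} and Le \cite{Le}. Theorem \ref{thgen} is proved in Section \ref{secgen}, which can be read on its own.

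Throughout, $\Ht$ denotes the absolute logarithmic height.

\section{The Diophantine equation $x^2-\Delta=4p^n$}\label{sec4p}
In this section $p$ is an odd prime and $\Delta$ is a positive non-square integer prime to $p$. The equation
\begin{equation}\label{eq4p}
x^2-\Delta=4p^n,\qquad x,n\ \text{positive integers},
\end{equation}
contains \eqref{main} as the case $\Delta=4D$. Our goals are Proposition \ref{structure} and Theorem \ref{th4p}.

Suppose that \eqref{eq4p} has three solutions $(x_l,n_l)$ with $n_1<n_2<n_3$, and put
\[
u=p^{n_1},\qquad v=p^{n_2},\qquad w=p^{n_3},\qquad \delta=\sqrt\Delta .
\]
We keep $x_2>0$ and change the signs of $x_1$ and $x_3$, if necessary, so that $x_1\equiv x_2\equiv x_3\pmod p$. The positive integers $y=(x_2+x_1)/2$ and $z=(x_2-x_1)/2$ satisfy $yz=v-u$ and $p\nmid y$. Hence, for a positive integer $a$,
\begin{equation}\label{yz}
z=ua,\qquad ya=v/u-1,\qquad \delta<x_2=y+z<v .
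\end{equation}

Let $\cO$ be the quadratic order of discriminant $\Delta$, let a dash denote conjugation, and set $\alpha_l=(x_l+\delta)/2$. The ideal $\fp=(p,\alpha_2)$ is invertible, and $p\cO=\fp\fp'$ with $\fp\ne\fp'$. Each $\alpha_l$ lies in $\fp$, is not divisible by $p$, and has norm $p^{n_l}$. Therefore $\alpha_l\cO=\fp^{n_l}$.

Let $\Gamma$ be the group of all $\gamma\in\Q(\delta)$ of positive norm such that $\gamma\cO=\fp^r$ for some $r\in\Z$. By the unit theorem, $\Gamma/\{\pm1\}\cong\Z^2$. For $\gamma\in\Gamma$ we write
\[
\rho(\gamma)=\log(\gamma\gamma'),\qquad \theta(\gamma)=\log(\gamma/\gamma'),\qquad U(\gamma)=(\gamma-\gamma')/\delta .
\]
The maps $\rho$ and $\theta$ are homomorphisms. Direct expansion gives
\begin{gather}
\delta\,|U(\gamma)|=2e^{\rho(\gamma)/2}\sinh\bigl(|\theta(\gamma)|/2\bigr),\label{Usize}\\
U(\beta\gamma^2)\,U(\beta)=U(\beta\gamma)^2-\beta\beta'\,U(\gamma)^2 .\label{ident}
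\end{gather}
We have $U(\alpha_l)=1$. Using $\alpha_2^2=(y+z)\alpha_2-v$ we also find
\begin{equation}\label{values}
\begin{aligned}
U(\alpha_2\alpha_1)&=y, & U(\alpha_2^2\alpha_1)&=y^2-u,\\
U(\alpha_2\alpha_1^{-1})&=-a, & U(\alpha_2^2\alpha_1^{-1})&=1-ua^2 .
\end{aligned}
\end{equation}
Finally, put $\theta_l=|\theta(\alpha_l)|$. The sign of $\theta(\alpha_l)$ is that of $x_l$, and \eqref{Usize} shows that
\begin{equation}\label{thetal}
2\sinh(\theta_l/2)=\delta p^{-n_l/2},\qquad \theta_1>\theta_2>\theta_3>0 .
\end{equation}

\begin{lemma}\label{basic}
{\rm(i)} Let $\gamma\in\Gamma$, $\gamma\ne\pm1$. If $\rho(\gamma)\ge0$, then $U(\gamma)$ is a non-zero integer. In all cases,
\[
\delta\le2e^{|\rho(\gamma)|/2}\sinh\bigl(|\theta(\gamma)|/2\bigr).
\]
{\rm(ii)} No $\alpha_l$ has the form $\pm\gamma^m$ with $\gamma\in\Gamma$ and $m\ge2$.\\
{\rm(iii)} If $\alpha_1\alpha_2=\pm\gamma^2$ with $\gamma\in\Gamma$, then $v>\Delta$.
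\end{lemma}

\begin{proof}
(i) A rational number generates an ideal fixed by conjugation, so $\Gamma\cap\Q=\{\pm1\}$. If $\rho(\gamma)\ge0$, then $\gamma\in\cO\setminus\Z$, and the first assertion follows. The inequality is \eqref{Usize} applied to $\gamma$ or to $\gamma^{-1}$.

(ii) We would have $\rho(\gamma)>0$, and \eqref{Usize} would give $1=|U(\gamma^m)|>|U(\gamma)|\ge1$.

(iii) For $\beta\in\Gamma$ with $\rho(\beta)>0$ we have $|U(\beta^2)|\ge|\beta+\beta'|>|\beta-\beta'|\ge\delta$. Taking $\beta=\gamma$ and $\beta=\gamma/\alpha_1$, we obtain $y>\delta$ and $a>\delta$ from \eqref{values}. Thus $v>ya>\Delta$.
\end{proof}

The next lemma is a gap principle. It says that $v$ is much smaller than $\Delta$ unless $n_3/n_2$ is large.

\begin{lemma}\label{gap}
With $J=\lfloor n_3/n_2\rfloor$ we have $\delta\le(J+2)\exp\bigl((J+2)\theta_2\bigr)$.
\end{lemma}

\begin{proof}
The values of $\rho$ at $\alpha_3\alpha_2^{-J}$ and $\alpha_2^{J+1}\alpha_3^{-1}$ are non-negative and add up to $\log v$. Neither element is $\pm1$, by Lemma \ref{basic}(ii) and $n_3>n_2$. Both have $|\theta|\le2T$, where $T=(J+2)\theta_2/2$. Multiplying the two inequalities given by Lemma \ref{basic}(i), we get $\Delta\le4\sqrt v\,\sinh^2T$. By \eqref{thetal}, $\sqrt v\le\delta/\theta_2=\delta(J+2)/(2T)$. It remains to note that $\sinh^2T\le Te^T\cdot e^T/2$.
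\end{proof}

We now show that two small solutions generate $\Gamma$. The argument is close in spirit to the determination of fundamental units in families of quadratic orders, as in \cite{HK}.

\begin{proposition}\label{structure}
Assume that $\Delta\ge16$ and $v\le\Delta$. Then $\alpha_3=\pm\alpha_2^j\alpha_1^i$ with coprime integers $j,i$ such that $ix_1<0$. With $h=|i|$ we have $1\le h\le j$ and
\begin{equation}\label{rel}
|j\theta_2-h\theta_1|=\theta_3,\qquad \delta^{\max\{j-h,\,h\}}<\sqrt w+\delta .
\end{equation}
\end{proposition}

\begin{proof}
Put $A_l=(|x_l|+\delta)/2=p^{n_l/2}e^{\theta_l/2}$. Since $x_2^2\le5\Delta$, we have $\delta<A_1<A_2<2\delta$.

\smallskip
\emph{Claim: $\Gamma$ is generated by $-1,\alpha_1,\alpha_2$.} As $\theta_1/\log u>\theta_2/\log v$, the numbers $\alpha_1,\alpha_2$ are multiplicatively independent, so the subgroup in question has finite index. Suppose that a prime $\ell$ divides this index. Then there is a sublattice of index $\ell$ in $\Z^2$, for every point $(s,t)$ of which $\alpha_1^s\alpha_2^t=\pm\gamma^\ell$ with some $\gamma\in\Gamma$.

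If $\ell=2$, the sublattice contains $(1,0)$, $(0,1)$ or $(1,1)$. This contradicts Lemma \ref{basic}(ii) or (iii). If $\ell\ge3$, Minkowski's theorem provides a non-zero point with $|s|+|t|\le\lfloor\sqrt{2\ell}\rfloor\le2\ell/3$. For the corresponding $\gamma\neq\pm1$, Lemma \ref{basic}(i) gives
\[
\delta<e^{(|\rho(\gamma)|+|\theta(\gamma)|)/2}\le A_1^{|s|/\ell}A_2^{|t|/\ell}<(2\delta)^{2/3}.
\]
Hence $\delta<4$, contrary to the hypothesis. The claim is proved.

\smallskip
Thus $\alpha_3=\pm\alpha_2^j\alpha_1^i$, and $\gcd(j,i)=1$ by Lemma \ref{basic}(ii). We have
\[
|j\theta_2+i\operatorname{sgn}(x_1)\theta_1|=\theta_3<\theta_2<\theta_1 .
\]
It follows that $j$ and $ix_1$ are non-zero and of opposite signs, and that $h<|j|+1$. Since $v^ju^i=w>1$, we must have $j>0$. This gives the first relation in \eqref{rel}.

The numbers $\alpha_2=A_2$ and $\alpha_2'$ are the roots of $(X-y)(X-z)+u$, so $\alpha_2'>\min\{y,z\}\ge1$. If $x_1<0$, then $i=h$ and
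\[
|\alpha_3|=A_2^j(u/A_1)^h>\delta^{j-h},\qquad |\alpha_3'|=(\alpha_2')^jA_1^h>\delta^h .
\]
If $x_1>0$, then $i=-h$ and $\alpha_2'>z\ge u$, whence
\[
|\alpha_3|=A_2^jA_1^{-h}>\delta^{j-h},\qquad |\alpha_3'|=(\alpha_2')^j(A_1/u)^h>\delta^h .
\]
In both cases $|\alpha_3|,|\alpha_3'|\le A_3<\sqrt w+\delta$, and the proof is complete.
\end{proof}

The known families correspond to the smallest exponents.

\begin{corollary}\label{small}
In Proposition \ref{structure}, suppose that $\max\{j-h,h\}=1$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $y=1$, $w=uv$ and $\Delta=(v-u+1)^2-4v$;
\item[(b)] $y=2$, $u=p=3$, $w=uv^2$ and $\Delta=\bigl(\frac{v+1}2\bigr)^2-4v$;
\item[(c)] $y=2s$, $u=p=4s^2+1$, $w=uv^2$ and $\Delta=\bigl(\frac{v-1}{2s}\bigr)^2-4v$.
\end{enumerate}
In particular, if $\Delta=4D$, then $(D,p)$ is exceptional.
\end{corollary}

\begin{proof}
Here $(j,i)=(1,\pm1)$ or $(2,\pm1)$, and we compare $U(\alpha_3)=1$ with \eqref{values}. The pair $(1,-1)$ would give $w<v$, and $(2,-1)$ would give $ua^2\in\{0,2\}$. The pair $(1,1)$ gives $y=1$.

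The pair $(2,1)$ gives $u=y^2\mp1$. If $u=(y-1)(y+1)$, then $y=2$. If $u=y^2+1$, then $y$ is even, and $u=p$ because $y^2+1$ is never a proper power \cite{Leb}.

In each case $\Delta=x_2^2-4v$ with $x_2=y+(v-u)/y$. This number is odd in (a), and in (b) it is even exactly when $n_2$ is odd. The last assertion follows.
\end{proof}

\begin{theorem}\label{th4p}
Let $p$ be an odd prime. For every sufficiently large odd non-square $\Delta$ prime to $p$, equation \eqref{eq4p} has at most two solutions, unless
\[
\Delta=(p^r-p^m+1)^2-4p^r\quad(r>m\ge1)
\]
or
\[
p=3,\qquad \Delta=\Bigl(\frac{3^r+1}2\Bigr)^2-4\cdot3^r\quad(r\ge4\text{ even}).
\]
In these two cases it has exactly three.
\end{theorem}

\begin{proof}
Implied constants in this proof depend on $p$. For $e\in\{1,4\}$ and integers $X$ and $m\ge1$ with $X^2\ne ep^m$, we have
\begin{equation}\label{ridout}
|X^2-ep^m|\gg p^{0.48m}.
\end{equation}
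This is clear for even $m$. For odd $m$ it follows from Ridout's theorem \cite{Ri}, according to which $|\sqrt{ep}-X/p^t|\gg_\epsilon p^{-(1+\epsilon)t}$.

Suppose that there are three solutions and that $\Delta$ is large. By \eqref{ridout}, $w\ll\Delta^{2.1}$, so $J\le4$ by \eqref{yz}. Lemma \ref{gap} shows that $\theta_2$ is large, and then $v\le\Delta$ by \eqref{thetal}. Hence Proposition \ref{structure} applies, and it gives $\max\{j-h,h\}\le2$. Equality means that $(j,i)=(3,\pm1)$ or $(3,\pm2)$. We exclude these four cases by means of \eqref{ident} and \eqref{values}.

\smallskip
$(j,i)=(3,1)$: With $\beta=\alpha_2\alpha_1$ and $\gamma=\alpha_2$ we get $(y^2-u)^2-uv=\pm y$. As $y<v$, this implies $y^2<3\sqrt{uv}$. Since $uv>\delta$ is large, \eqref{ridout} is violated.

\smallskip
$(j,i)=(3,-1)$: With $\beta=\alpha_2\alpha_1^{-1}$ and $\gamma=\alpha_2$ we get $(ua^2-1)^2-V=\pm a$, where $V=v/u>a$. Hence $ua^2\le3\sqrt V$. It follows that $a\le V^{1/4}$ and $\delta<v\le3V^{3/2}$. Again \eqref{ridout} is violated.

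\smallskip
$(j,i)=(3,-2)$: With $\beta=\alpha_2$ and $\gamma=\alpha_2\alpha_1^{-1}$ we get $(ua^2-1)^2-va^2=\pm1$. But $x_1>0$, so $v>z^2=u^2a^2$, and the left-hand side is less than $1-2ua^2<-1$.

\smallskip
$(j,i)=(3,2)$: With $\beta=\alpha_2$ and $\gamma=\alpha_2\alpha_1$ we get $(y^2-u)^2-vy^2=\pm1$. Here $x_1<0$, so $v>y^2$. If $y^2\ge u$, the left-hand side is less than $u(u-2y^2)<-1$. Thus $y^2<u$ and $vy^2<u^2$. If $y=1$, then $v=u(u-2)$ or $v=u^2-2u+2$, and neither is a power of $p$ exceeding $u$. So $y\ge2$, and $u\mid y^4\mp1$ gives $u<2y^4$. Consequently $\delta<v<4y^6$. Also $\delta<2z<2v/y$. We conclude that
\[
w=v^3u^2>v^4y^2>\Delta^2y^6/16>\Delta^{5/2}/64,
\]
which contradicts $w\ll\Delta^{2.1}$.

\smallskip
Therefore Corollary \ref{small} applies to every triple of solutions. Its case (c) has $\Delta$ even, so $\Delta$ has one of the two stated forms. The corollary also shows that the two smallest solutions determine $w$, so there is no fourth solution. Finally, the two families do have solutions at $n=m,r,m+r$ and at $n=1,r,2r+1$ respectively, as one checks directly.
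\end{proof}

\section{The equation $x^2-D=p^n$}\label{secLe}
We now prove Theorem \ref{thLe}. Implied constants in this section are absolute and effective. We use the following case of the theorem of Baker and W\"ustholz \cite{BW}. Let $\gamma_1,\gamma_2,\gamma_3$ be positive elements of a real quadratic field, and let $b_1,b_2,b_3$ be integers of absolute value at most $B$, where $B\ge3$. If $\Lambda=\sum b_l\log\gamma_l$ is not zero, then
\begin{equation}\label{baker}
-\log|\Lambda|\le C_0\log B\prod_{l=1}^3\max\{1,\Ht(\gamma_l)\},
\end{equation}
where $C_0$ is an effective absolute constant.

Suppose that $(D,p)$ is not exceptional and that \eqref{main} has three solutions. We adopt the notation of Section \ref{sec4p} with $\Delta=4D$, and we may assume that $\Delta$ exceeds any given absolute constant. Let $\varepsilon>1$ be the fundamental unit of $\Q(\sqrt p)$. Its logarithm $R$ satisfies $0.48<R\ll\sqrt p\log p$; see \cite{Hua}. Put
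\[
M=R\log p\,\log\log\Delta ,
\]
so that $M\ge1$. It suffices to show that $\log\Delta\ll M^2$. Indeed, this gives $\log\Delta\ll p(\log p)^4(\log\log\Delta)^2$, and hence $\log\Delta\ll p(\log p)^6$. We therefore assume that
\begin{equation}\label{contra}
\log\Delta>CM^2
\end{equation}
for a large absolute constant $C$, and derive a contradiction. The implied constants below do not depend on $C$.

\medskip
\noindent\emph{An upper bound for the third solution.} We show that
\begin{equation}\label{wbound}
\log w\ll M\log\Delta .
\end{equation}
Estimates of this kind originate with Schinzel \cite{Sch}. We may assume that $w>\Delta^2$. Put $\xi=|x_3|+2\sqrt w$. Then $\xi>4\sqrt w$, and
\[
0<\xi-4\sqrt w=|x_3|-2\sqrt w=\Delta/\xi<1 .
\]
So $n_3$ is odd, and $\xi$ is an algebraic integer of norm $\Delta$ in $\Q(\sqrt p)$. Write $\xi=\mu\varepsilon^t$ with $\delta\le\mu<\delta\varepsilon$. Then $0\le t\ll\log w$. The conjugate of $\mu$ has absolute value at most $\delta$, so $\Ht(\mu)\le\log\delta+R\ll\log\Delta$. Moreover,
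\[
0<\log\frac\mu4+t\log\varepsilon-n_3\log\sqrt p=\log\frac{\xi}{4\sqrt w}<\frac{\Delta}{16w}<w^{-1/2}.
\]
By \eqref{baker}, $\log w\ll R\log p\,\log\Delta\,\log\log w$. Since $R\log p\le\log\Delta$ by \eqref{contra}, we deduce first that $\log\log w\ll\log\log\Delta$, and then \eqref{wbound}.

\medskip
\noindent\emph{The second solution is small.} By \eqref{yz} and \eqref{wbound} we have $J\ll M\le\sqrt{\log\Delta}$. Lemma \ref{gap} now gives
\begin{equation}\label{thetalow}
\theta_2\gg\frac{\log\Delta}{M}.
\end{equation}
For large $C$ this implies $\theta_2\ge1$, hence $v\le\Delta$, and Proposition \ref{structure} applies. From \eqref{rel} and \eqref{wbound} we get $j\ll M$.

As $(D,p)$ is not exceptional, Corollary \ref{small} shows that $\max\{j-h,h\}\ge2$. Thus $\sqrt w>\Delta-\delta$, and $\theta_3\le\delta/\sqrt w<1/(\delta-1)$. Since $e^{\theta_2/2}<A_2<2\delta$, we obtain
\begin{equation}\label{theta3}
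\theta_3\ll e^{-\theta_2/2}.
\end{equation}
For $l=1,2$, relation \eqref{thetal} gives $\theta_l=\log\Delta-n_l\log p+O(e^{-\theta_2})$. We insert this into \eqref{rel} and write $\kappa=j-h$. The result is
\begin{equation}\label{first}
\kappa\log\Delta=(jn_2-hn_1)\log p+O\bigl(je^{-\theta_2/2}\bigr).
\end{equation}

\medskip
\noindent\emph{Construction of a unit of $\Q(\sqrt p)$.} The integers $x_1/2$ and $x_2/2$ have the same parity, so $y=U(\alpha_1\alpha_2)$ is even. Hence the ring $\Z[1/p][2\sqrt D]$ contains $\alpha_1\alpha_2$. It also contains the square of every element of $\Gamma$, but it does not contain $\alpha_3=x_3/2+\sqrt D$. Therefore $j$ and $i$ are not both odd. Being coprime, they have opposite parity. In particular $\kappa\ne0$, and
\[
\alpha_3=\pm\alpha_l\gamma^2\qquad\text{with } l\in\{1,2\},\ \gamma\in\Gamma,\ \rho(\gamma)>0 .
\]
Put $q=p^{n_l}$, $X=|U(\alpha_l\gamma)|$ and $Y=|U(\gamma)|$. By Lemma \ref{basic}(i), $X$ and $Y$ are positive integers, and by \eqref{ident},
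\[
X^2-qY^2=\pm1 .
\]
So $q$ is not a square, and $\eta=X+Y\sqrt q$ equals $\varepsilon^m$ for some integer $m\ge1$.

We can compute $\eta$ exactly. The norm of $\alpha_l\gamma$ is $\sqrt{qw}$, which is $q$ times the norm of $\gamma$. The numbers $|\theta(\alpha_l\gamma)|$ and $|\theta(\gamma)|$ are $(\theta_l+\theta_3)/2$ and $(\theta_l-\theta_3)/2$ in some order. Hence \eqref{Usize} yields
\[
\eta=\frac{2(qw)^{1/4}}{\delta}\Bigl(\sinh\frac{\theta_l+\theta_3}4+\sinh\frac{\theta_l-\theta_3}4\Bigr)
=\frac{4(qw)^{1/4}}{\delta}\sinh\frac{\theta_l}4\cosh\frac{\theta_3}4 .
\]
By \eqref{thetal} we have $\delta=4\sqrt q\,\sinh(\theta_l/4)\cosh(\theta_l/4)$, so that
\[
\eta^2=\frac{4\sqrt w}{\delta}\,\tanh\frac{\theta_l}4\,\cosh^2\frac{\theta_3}4 .
\]
We square this, take logarithms, and use $\theta_l\ge\theta_2\ge1$ together with \eqref{theta3}:
\begin{equation}\label{second}
4m\log\varepsilon=4\log2+n_3\log p-\log\Delta+O\bigl(e^{-\theta_2/2}\bigr).
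\end{equation}
In particular, $m\ll\log w$.

\medskip
\noindent\emph{Elimination of $\Delta$.} Relations \eqref{first} and \eqref{second} combine to give
\[
\Lambda:=4\kappa m\log\varepsilon-4\kappa\log2-(\kappa n_3-jn_2+hn_1)\log p=O\bigl(je^{-\theta_2/2}\bigr).
\]
The numbers $\varepsilon,2,p$ are multiplicatively independent and $\kappa\ne0$, so $\Lambda\ne0$. The coefficients of $\Lambda$ are
\[
\ll j\log w\ll M^2\log\Delta\le(\log\Delta)^2 .
\]
Thus \eqref{baker} gives $\log|\Lambda|\ge-O(M)$, and consequently $\theta_2\ll M+\log j\ll M$. Comparing with \eqref{thetalow}, we find $\log\Delta\ll M^2$. This contradicts \eqref{contra} when $C$ is large enough, and Theorem \ref{thLe} is proved. \qed

\section{The equation $x^2-D=Ak^n$ when $k$ is arbitrary}\label{secgen}
This section contains the proof of Theorem \ref{thgen}, in four steps. The notation of Sections \ref{sec4p} and \ref{secLe} is no longer in force. Implied constants are absolute unless they carry a subscript.

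The classical bounds sort the solutions into about $2^{\omega(k)}$ classes, according to the sign of $x/\sqrt D$ at each prime dividing $k$, and treat the classes one at a time. We show instead that the sign patterns of neighbouring solutions must be almost independent of one another.

\medskip
\noindent\emph{Step 1: Correlations between signs.}
Let $z\ne0$ be rational, and let $a_1,\dots,a_m$ be distinct positive integers not exceeding $B$. Assume that the numbers $1+a_iz$ are non-zero and that
\begin{equation}\label{squares}
\frac{1+a_iz}{1+a_1z}=y_i^2,\qquad y_i\in\Q\quad(1\le i\le m).
\end{equation}
Put $H=\Ht(z)$ and $b=\log2B$. To each place $v$ of $\Q$ we attach the weight
\[
\lambda_v=\log^+|4/z|_v\quad(v\text{ finite}),\qquad \lambda_\infty=\log^+|1/(2Bz)| .
\]
Let $V$ be the set of places with $\lambda_v>0$. Apart from $\infty$, it can contain only primes dividing the numerator of $z$. We have $0\le\lambda_v\le\log^+|1/z|_v$ for every $v$, and
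\begin{equation}\label{mass}
H-3b\le\sum_v\lambda_v\le H .
\end{equation}

Let $f_i(Z)$ be the binomial series of $(1+a_iZ)^{1/2}$. Since $f_i(4Z)\in1+2Z\,\Z[[Z]]$, the series $f_i(z)$ converges in $\Q_v$ for each $v\in V$. Define $\sigma_i(v)=\pm1$ by the equality $f_i(z)/f_1(z)=\sigma_i(v)y_i$ in $\Q_v$. For a subset $I\subseteq\{1,\dots,m\}$ of even cardinality, put
\[
\sigma_I(v)=\prod_{i\in I}\sigma_i(v),\qquad C_I=\sum_{v\in V}\lambda_v\sigma_I(v).
\]
The following lemma is a quantitative case of the decomposition theorem of Weil and Sprind\v zuk. The proof of its second part follows the pattern of Bilu and Masser \cite{BM}.

\begin{lemma}\label{corr}
{\rm(i)} If $|I|=2$, then $|C_I|\ll b$.\\
{\rm(ii)} If $|I|$ is even and positive, then $|C_I|\ll m\sqrt{bH}$.
\end{lemma}

\begin{proof}
(i) Let $I=\{i,j\}$, $y=y_i/y_j$ and $g=(y-1)/(y+1)$. Note that $y^2\ne1$. We have
\[
g+g^{-1}=\frac{4}{a_i-a_j}\,z^{-1}+\frac{2(a_i+a_j)}{a_i-a_j},
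\]
and both coefficients on the right have height $O(b)$. The quantities $\bigl|\log|g|_v\bigr|$ and $\log^+|g+g^{-1}|_v$ are equal for finite $v$, and differ by at most $\log2$ for $v=\infty$. In view of \eqref{mass}, it follows that
\[
\sum_v\Bigl|\,\bigl|\log|g|_v\bigr|-\lambda_v\Bigr|\ll b .
\]
For $v\in V$, the quotient $f_i(z)/f_j(z)=\sigma_I(v)y$ is positive if $v=\infty$, congruent to $1$ modulo $4$ if $v=2$, and congruent to $1$ modulo $v$ otherwise. Hence $|g|_v\le1$ when $\sigma_I(v)=1$, and $|g|_v\ge1$ when $\sigma_I(v)=-1$. The product formula for $g$ now reads $0=-C_I+O(b)$.

\smallskip
(ii) Put $f=\prod_{i\in I}f_i$. Then $F=f^2$ is a non-constant squarefree polynomial. The rational number $Y=(1+a_1z)^{|I|/2}\prod_{i\in I}y_i$ satisfies $Y^2=F(z)$, and $f(z)=\sigma_I(v)Y$ in $\Q_v$ for $v\in V$. On the complex disc $|Z|\le1/(8B)$ we have $|f(4Z)|\le2^m$. So the coefficient of $Z^\nu$ in $f(4Z)$ is an integer of absolute value at most $2^m(8B)^\nu$.

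Let $K\ge m$ be an integer. We seek $P,Q\in\Z[Z]$ of degree at most $K$, with $Q\ne0$, such that
\[
E(Z)=P(Z)-Q(Z)f(4Z)
\]
vanishes to order at least $2K$ at the origin. This amounts to $K-1$ homogeneous linear equations in the $K+1$ coefficients of $Q$. By Cramer's rule there is a solution in which all coefficients of $P$ and $Q$ are bounded by $\exp(O(K^2b))$.

The polynomial $P(Z)^2-Q(Z)^2F(4Z)$ is non-zero, and its coefficients obey a bound of the same form. Its rational roots therefore have height $O(K^2b)$. Hence there is an absolute constant $c_1$ such that, if $H\ge c_1K^2b$, both rational numbers
\[
E_\pm=P(z/4)\mp Q(z/4)Y
\]
are non-zero.

Let $e_v=1$ for $v=\infty$ and $e_v=0$ otherwise. At every place we have
\[
\log|E_\pm|_v\le(K+m)\log^+|z/4|_v+O(e_vK^2b).
\]
If $v\in V$ and $\sigma_I(v)=\pm1$, then $E_\pm=E(z/4)$ in $\Q_v$, and we have the better estimate
\[
\log|E_\pm|_v\le-2K\lambda_v+O(e_vK^2b).
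\]
For finite $v$ this holds because $E\in Z^{2K}\Z[[Z]]$. For $v=\infty$ it is Schwarz's lemma on the disc $|Z|\le1/(8B)$.

The places of $V$ with $\sigma_I(v)=\pm1$ have total weight $(C_\emptyset\pm C_I)/2$. The product formula thus gives
\[
K(C_\emptyset\pm C_I)\le(K+m)H+O(K^2b).
\]
By \eqref{mass}, we conclude that $|C_I|\le mH/K+O(Kb)$. Now take $K=\lfloor\sqrt{H/(c_1b)}\rfloor$. If $K\ge m$, the assertion follows. If $K<m$, then $H\ll m^2b$, and it follows from the trivial bound $|C_I|\le H$.
\end{proof}

The first part of the next statement uses the averaging behind Plotkin's bound for codes, much as in Lenstra's work on divisors in residue classes \cite{Len}.

\begin{corollary}\label{cons}
{\rm(i)} We have $-\log|z|\le H/m+O(b)$.\\
{\rm(ii)} If the numerator of $z$ has fewer than $s$ prime factors, where $s$ is an integer with $4s\le2^m$, then $H\ll sm^2b$.
\end{corollary}

\begin{proof}
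(i) Since $-\log|z|\le\lambda_\infty+b$, we may assume that $\infty\in V$. By Lemma \ref{corr}(i),
\[
m^2\lambda_\infty\le\sum_{v\in V}\lambda_v\Bigl(\sum_{i=1}^m\sigma_i(v)\sigma_i(\infty)\Bigr)^2\le mH+O(m^2b).
\]

(ii) We may assume that $H\ge6b$, so that $C_\emptyset\ge H/2$. For $v,v'\in V$, the sum of $\sigma_I(v)\sigma_I(v')$ over the $2^{m-1}$ sets $I$ of even cardinality is $0$ or $2^{m-1}$, and it is $2^{m-1}$ when $v=v'$. As $|V|\le s$, we obtain
\[
\sum_IC_I^2\ge2^{m-1}\sum_{v\in V}\lambda_v^2\ge2^{m-1}C_\emptyset^2/s .
\]
The term $C_\emptyset^2$ is at most half of the right-hand side. So some $I\ne\emptyset$ has $C_I^2\ge C_\emptyset^2/(2s)\ge H^2/(8s)$. Now apply Lemma \ref{corr}(ii).
\end{proof}

\noindent\emph{Step 2: Very large solutions.}
Here we use Beukers' hypergeometric method \cite{Be1,Be2}, arranged as in \cite[Lemma 4.4]{LMT}. For positive integers $r$ and $t$, put $\mu=2r+t$ and
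\[
G_r(Z)={}_2F_1\bigl(-r-t-\tfrac12,-r;-\mu;Z\bigr),\qquad
H_r(Z)={}_2F_1\bigl(-r+\tfrac12,-r-t;-\mu;Z\bigr).
\]
These are polynomials of degrees $r$ and $r+t$. By \cite[Lemmas 1--4]{Be1} they have the following properties, which are also collected in \cite[\S4]{LMT}.
\begin{enumerate}
\item The polynomials $\binom\mu rG_r(4Z)$ and $\binom\mu rH_r(4Z)$ have integer coefficients.
\item $|G_r(Z)-(1-Z)^{1/2}H_r(Z)|\le|Z|^{\mu+1}$ for $|Z|<1$.
\item $G_{r+1}H_r-G_rH_{r+1}$ is a non-zero constant multiple of $Z^{\mu+1}$.
\end{enumerate}
The coefficient of $Z^\nu$ in $G_r$ has absolute value $\binom{r+t+1/2}{\nu}\binom r\nu/\binom\mu\nu\le\binom{\mu+1}\nu$. Hence $|G_r(Z)|\le2^{\mu+1}$ for $|Z|\le1$.

\begin{lemma}\label{hyper}
Let $(x,n)$ and $(x',n')$ be solutions of \eqref{gen} with $n'>n$ and $n'\equiv n\pmod2$. If $Ak^n\ge(2A|D|)^{50}$, then $n'\le21n$.
\end{lemma}

\begin{proof}
Put $q=Ak^n$, $q'=Ak^{n'}$, $e=(n'-n)/2$ and $t=\lceil e/n\rceil$, so that $k^e$ divides $q^t$. With $z=-D/q$ we have $(1-z)^{1/2}=x/\sqrt q$. By property 3, we can choose $r\in\{\lceil t/2\rceil,\lceil t/2\rceil+1\}$ such that
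\[
\Xi=G_r(z)\frac{x'}{\sqrt{q'}}-H_r(z)\frac{x}{\sqrt q}\ne0 .
\]
Since $\sqrt{q'}=k^e\sqrt q$, property 1 shows that $\binom\mu r(4q)^{r+t}\sqrt q\;\Xi$ is an integer. Using property 2 and $|x'/\sqrt{q'}-1|\le|D|/q'$, we get
\[
1\le8^\mu q^{r+t+1/2}\Bigl(\frac{2^{\mu+1}|D|}{q'}+\Bigl(\frac{|D|}q\Bigr)^{\mu+1}\Bigr).
\]
The second term in the bracket contributes $\frac18(8|D|)^{\mu+1}q^{-r-1/2}$. This is at most $\frac18$, because $\mu+1\le4r+1$ and $q\ge(8|D|)^4$. So the first term contributes at least $\frac12$. As $r\le(t+3)/2$, this gives
\[
q'\le2^{8t+14}|D|\,q^{3t/2+2}\le q^{1.66t+2.3}.
\]
On the other hand $k^n\ge q^{0.98}$, so that $q'=qk^{2e}>q^{1+1.96(t-1)}$. The two estimates force $t\le10$, and then $n'=n+2e\le21n$.
\end{proof}

\noindent\emph{Step 3: Solutions for which $Ak^n$ is far from $|D|$.}
Put $L=\log|D|$. To a solution $(x,n)$ of \eqref{gen} we attach the numbers
\[
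q=Ak^n,\qquad d=\log q-L .
\]
Consider $m$ solutions $(x_i,n_i)$ whose exponents have the same parity and whose values of $d$ lie in an interval of length $W$. They give rise to \eqref{squares} in two ways:
\begin{align}
z&=q_{\min}/D, & a_i&=q_i/q_{\min}, & 1+a_iz&=x_i^2/D;\label{way1}\\
z&=D/q_{\max}, & a_i&=q_{\max}/q_i, & 1+a_iz&=x_i^2/q_i.\label{way2}
\end{align}
In both cases we may take $B=e^W$, so that $b\le W+1$. The fraction defining $z$ is in lowest terms, and in particular $H\ge L$.

\begin{lemma}\label{far}
There is an absolute constant $T_0\ge1$ such that, for every $T\ge T_0$, the number of solutions with $|d|>T$ is $O(1+L/T)$.
\end{lemma}

\begin{proof}
We first show that the number of solutions with $T\le|d|\le2T$ is $O(1+L/T)$. Cut this range into $O(1)$ intervals of length at most $c_2T$, where $c_2>0$ is a small absolute constant. Take $m$ solutions in one interval, with exponents of the same parity. We use \eqref{way1} if $d<0$ on the interval, and \eqref{way2} if $d>0$. Then $-\log|z|\ge T$ and $H\le L+2T$. Corollary \ref{cons}(i) gives
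\[
T\le(L+2T)/m+O(c_2T+1).
\]
For $c_2$ small and $T_0$ large, this implies $m\le2(L+2T)/T$, as required.

Next we sum this bound over the ranges $2^\nu T\le|d|\le2^{\nu+1}T$ with $\nu\ge0$ and $2^\nu T\le L+1$. We find that there are $O((L+1)/T)$ solutions with $T<|d|\le L+1$.

Since $d>-L$ always, the remaining solutions have $d>\max\{T,L+1\}$. Each range $[Y,2Y]$ contains the value $d$ of only $O(1)$ of them, and they satisfy $\frac12\log q\le d\le\log q$. It is therefore enough to cover their values of $\log q$ by $O(1)$ ranges of this kind. Put $Y_0=\log(2A|D|)$. As $\log q$ exceeds both $\log A$ and $L+1$, we have $\log q\ge Y_0/2$. The interval $[Y_0/2,50Y_0]$ is covered by $O(1)$ ranges. By Lemma \ref{hyper}, for each parity of $n$ the values $\log q\ge50Y_0$ lie in an interval of the form $[Y,21Y]$. This completes the proof.
\end{proof}

\noindent\emph{Step 4: Proof of Theorem \ref{thgen}.}
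The values of $d$ are spaced at least $\log k\ge\log2$ apart, so only $O(1)$ solutions have $|d|\le T_0$. Thus the conclusion of Lemma \ref{far} holds in fact for every $T>0$. In particular $N\ll1$ if $L=0$, and we assume from now on that $L>0$. In each part of the theorem it remains to choose $T$ and to count the solutions with $|d|\le T$.

\smallskip
(i) Take
\[
T=\frac{L}{s^{1/2}(\log s)^{3/2}},\qquad W=\frac{c_3L}{s(\log s)^2},
\]
where $c_3>0$ is a small absolute constant. Let $m$ be the least integer with $2^m\ge4s$, so that $3\le m\ll\log s$. We claim that an interval of length $W$ contains the value $d$ of fewer than $2m$ solutions.

For $W<1$ this follows from the spacing. If $W\ge1$ and the claim fails, choose $m$ of these solutions with exponents of the same parity. Use \eqref{way1} if $\omega(Ak)\le\omega(D)$, and \eqref{way2} otherwise. Corollary \ref{cons}(ii) gives $L\le H\ll sm^2W\ll c_3L$, which is false for small $c_3$. The claim follows.

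The range $|d|\le T$ is covered by $O((s\log s)^{1/2})$ intervals of length $W$. Hence it contains $O(s^{1/2}(\log s)^{3/2})$ solutions. Lemma \ref{far} gives the same bound for the others.

\smallskip
(ii) Take $T=\sqrt{L\log k}$. At most $1+2T/\log k$ solutions have $|d|\le T$, and there are $O(1+L/T)$ others. Both quantities are $O(1+\sqrt{L/\log k})$.

\smallskip
(iii) Take $T=L/100$, so that $O(1)$ solutions have $|d|>T$. Let $S$ be the set of primes dividing $Ak$. By the $S$-free part of a positive integer we mean its largest divisor prime to $Ak$. We use Roth's theorem for several places \cite[Theorem 6.2.3]{BG} in the following standard form: for coprime positive integers $X$ and $Y$, the $S$-free part of $XY(X+Y)$ is $\gg_S\max\{X,Y\}^{3/4}$.

Suppose that three solutions, with $x_1<x_2<x_3$, have $|d|\le T$. For $i<j$, the numbers $x_j\pm x_i$ divide $q_i(k^{n_j-n_i}-1)$. Their $S$-free parts are therefore at most $e^{2T}$. We apply the above statement, after removing common factors, to the two identities
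\[
(x_2\pm x_1)+(x_3-x_2)=x_3\pm x_1 .
\]
It shows that both quotients $(x_2\pm x_1)/(x_3-x_2)$ have height at most $8T+O_S(1)$. So $(x_2+x_1)/(x_2-x_1)$ has height at most $16T+O_S(1)$, and $\varrho=x_2^2/x_1^2$ has height at most $32T+O_S(1)$.

Now $\varrho=(1+az)/(1+z)$, where $z=q_1/D$ and $a=q_2/q_1\le e^{2T}$. Hence $z=(1-\varrho)/(\varrho-a)$, and
\[
100T=L\le\Ht(z)\le34T+O_S(1).
\]
This bounds $|D|$ in terms of $S$. For larger $|D|$, at most two solutions have $|d|\le T$, and the proof is complete. \qed

\medskip
\noindent\emph{Remarks}. (1) Let $A=1$ and $|D|\ge16$. Then $s\log s\ll\log k$ and $s\ll\log|D|$. Multiplying the bounds (i) and (ii), we obtain
\[
N\ll(\log|D|)^{1/4}(\log\log|D|)^{1/2},
\]
uniformly in $k$.

(2) We have not proved that $N$ is bounded by an absolute constant. By Lemma \ref{far}, for $0<\epsilon<1$ all but $O(1/\epsilon)$ solutions satisfy $|D|^{1-\epsilon}\le Ak^n\le|D|^{1+\epsilon}$. The remaining difficulty lies entirely in this range.

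\end{document}
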